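\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}

\begin{document}

\title[Wild Automorphisms in Higher Dimensions]{Wild Automorphisms of Irreducible Symplectic and Calabi--Yau Varieties}
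\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgachev and Keum proved that a K3 surface in characteristic $p>11$ has no automorphism of order $p$. We extend their theorem to all dimensions. Let $X$ be an irreducible symplectic variety of dimension $2n$ with torsion-free crystalline cohomology and degenerate Hodge--de Rham spectral sequence. If $X$ has an automorphism of order $p>4n+1$, then $p\le b_2(X)$, and $p\le (b_2(X)+1)/2$ unless $X$ is superspecial. The last bound is optimal for K3 surfaces and for their Hilbert squares. In every characteristic, we also bound the $p$-part of the order of a finite group acting on $X$ in terms of $n$ and $b_2(X)$. Both results come from general theorems on liftable varieties without vector fields, and these apply to Calabi--Yau varieties as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
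The finite symplectic groups of complex K3 surfaces were determined by Nikulin \cite{Nik79} and Mukai \cite{Muk88}. In characteristic $p$ the main new difficulty comes from wild groups, that is, groups of order divisible by $p$. Dolgachev--Keum \cite[Theorem 2.1]{DK09a} showed that these occur only for $p\le 11$. Because of this theorem, the classification of tame groups by Dolgachev--Keum and Ohashi--Sch\"utt \cite{OS24} is a complete classification in all but five characteristics. Wang--Zheng \cite[\S 6]{WZ24} reproved the theorem for supersingular K3 surfaces, and bounded the exponent of $p$ in the order of a symplectic group for $p=3,5,7,11$. They later settled the case $p=7$ in \cite{WZ26}. These arguments use the classification of surfaces or the Leech lattice, and neither tool is available for an arbitrary symplectic or Calabi--Yau variety of higher dimension.

In this paper, we prove both kinds of bounds in every dimension. We make no assumption on the deformation type or on the shape of the fixed locus, and supersingular varieties are allowed. The method is to let the automorphism act on the mixed characteristic deformation space, and to treat $p$ as one more local coordinate at a fixed point.

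We use the following conventions. The field $k$ is algebraically closed of characteristic $p>0$, and $p=2$ is allowed. We put $W=W(k)$ and $W_2=W/p^2W$. A \emph{variety} is smooth, proper, connected and of positive dimension over $k$. It is \emph{Mazur--Ogus} if its crystalline cohomology is torsion-free and its Hodge--de Rham spectral sequence degenerates at $E_1$. As in \cite{WZ24}, the \emph{wild degree} $\nu_p(G)$ of a finite group $G$ is the exponent of $p$ in $|G|$.

A projective variety $X$ of dimension $2n$ is \emph{irreducible symplectic} if $H^0(X,\Omega^1_X)=0$, the space $H^0(X,\Omega^2_X)$ is spanned by a nowhere degenerate form, and $h^i(X,\sO_X)$ is $1$ for even $i\le 2n$ and $0$ for odd $i$. A projective variety $X$ of dimension $d\ge 2$ is \emph{Calabi--Yau} if $\Omega_X^d$ is trivial, $H^0(X,T_X)=0$, and $H^i(X,\sO_X)=0$ for $0<i<d$. It is \emph{ordinary} if Frobenius is nonzero on $H^d(X,\sO_X)$. Heights and superspecial varieties are recalled in \S\ref{subsection: crystalline}. Every K3 surface is Mazur--Ogus, and it is superspecial exactly when it is supersingular of Artin invariant $1$.

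Our main result is the following.

\begin{theorem}
\label{theorem: symplectic}
Let $X$ be a Mazur--Ogus irreducible symplectic variety of dimension $2n$. Suppose that $p>4n+1$ and that $X$ has an automorphism of order $p$.
\begin{enumerate}
\item We have $p\le b_2(X)$.
\item If $X$ is not superspecial, then $p\le (b_2(X)+1)/2$.
\item If $X$ has finite height $h$, then $p-1$ divides $h$.
\end{enumerate}
\end{theorem}

For $n=1$ this is the bound $p\le 11$ of Dolgachev--Keum, except for the three superspecial K3 surfaces in characteristics $13$, $17$ and $19$. For a non-superspecial fourfold with $b_2=23$ it gives $p\le 11$ again, and $p=11$ occurs. See \S\ref{subsection: K3}.

The proof rests on an invariant that measures how far an automorphism is from lifting modulo $p^2$. Let $X$ be a variety with $H^0(X,T_X)=0$ that lifts to $W_2$. Let $(S,\fn)$ be its universal deformation ring over $W$. The group $\Aut(X)$ acts on $V=\fn/\fn^2$ and fixes the class $\pi$ of $p$. Liftability means that $\pi\ne0$.

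\begin{definition}
\label{definition: depth}
The \emph{lifting depth} $j(g)$ of an automorphism $g$ of order $p$ is the least integer $j\ge1$ such that $\pi\notin (g-1)^jV$.
\end{definition}

Thus $j(g)=1$ if and only if the pair $(X,g)$ lifts to $W_2$. The next theorem needs no hypothesis on the canonical bundle.

\begin{theorem}
\label{theorem: depth}
Let $X$ be a variety of dimension $d$ with $H^0(X,T_X)=0$ that lifts to $W_2$. If $g\in\Aut(X)$ has order $p$ and fixes a point, then $j(g)\ge p-2d$. In particular,
\[
p\le 2d+1+h^1(X,T_X).
\]
\end{theorem}

For Calabi--Yau varieties we obtain the following statement.

\begin{theorem}
\label{theorem: CY}
Let $X$ be a Mazur--Ogus Calabi--Yau variety of dimension $d$, and let $g\in\Aut(X)$ have order $p>2d+1$. If $X$ is ordinary and $d$ is odd, assume that $g$ fixes a point.
\begin{enumerate}
\item We have $p\le 2d+1+h^1(X,\Omega_X^{d-1})$.
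\item The action of $g$ on $H^d_{\dR}(X/k)$ has a Jordan block of size at least $p-2d$.
\item If $X$ has finite height $h$, then $p-1$ divides $h$.
\end{enumerate}
\end{theorem}

These results say nothing about small primes, where large wild groups do occur. For instance, the symplectic group $\mathrm{PSU}_4(3)$ of the Fermat quartic in characteristic $3$ has wild degree $6$. Our last theorem holds for all $p$.

\begin{theorem}
\label{theorem: wild degree}
Let $X$ be a variety of dimension $d$ with $H^0(X,T_X)=0$ whose deformations over $W$ are unobstructed. Put $N=d+h^1(X,T_X)$. Then a finite $p$-subgroup of $\Aut(X)$ that fixes a point has order at most $(3N+3)^{2N}$.
\end{theorem}

\begin{corollary}
\label{corollary: wild degree}
Let $X$ be a Mazur--Ogus variety and $G\le\Aut(X)$ a finite group.
\begin{enumerate}
\item If $X$ is irreducible symplectic of dimension $2n$, then
\[
p^{\nu_p(G)}\le (n+1)(3N+3)^{2N},\qquad N=2n+b_2(X)-2.
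\]
If moreover $p>4n+1$, then $\nu_p(G)\le\sum_{i\ge0}\bigl\lfloor \frac{b_2(X)-1}{p^i(p-1)}\bigr\rfloor$.
\item If $X$ is Calabi--Yau of dimension $d$, and $d$ is even or $X$ is not ordinary, then
\[
p^{\nu_p(G)}\le 2(3N+3)^{2N},\qquad N=d+h^1(X,\Omega^{d-1}_X).
\]
\end{enumerate}
\end{corollary}

Several of our ideas have earlier sources. The local estimate behind Theorem \ref{theorem: depth} expands the identity $g^p=1$, as in Minkowski's proof that congruence subgroups are torsion-free. Theorem \ref{theorem: wild degree} comes from a nonlinear analogue of his bound for finite linear groups; see \cite{Ser07} for both. For curves, obstructions to lifting wild actions modulo $p^2$ were studied by Nakajima \cite{Nak86} and by Garnek \cite{Gar19}, who related them to the equivariant structure of de Rham cohomology. Automorphisms of order $p$ of the one-dimensional $p$-adic disc were studied by Green--Matignon \cite{GM99}. The link between liftings and de Rham cohomology is due to Deligne--Illusie \cite{DI87}, and unobstructedness is due to Brantner--Taelman \cite{BT24}. For K3 surfaces and $p=7$, the divisibility $6\mid h$ was deduced in \cite{WZ26} from the rationality of the quotient surface and the action on a slope subspace. We use the same slope argument, with the lifting depth in place of rationality.

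\medskip
\noindent\textbf{Structure of the paper}:
\S\ref{section: preliminaries} gathers the facts we need on deformation rings, crystalline cohomology and fixed points. Theorem \ref{theorem: depth} is proved in \S\ref{section: depth}. In \S\ref{section: K trivial} we read the lifting depth from de Rham cohomology and prove Theorems \ref{theorem: symplectic} and \ref{theorem: CY}. In \S\ref{section: wild degree} we bound the $p$-groups acting on $W[[x_1,\dots,x_N]]$ and deduce Theorem \ref{theorem: wild degree} and Corollary \ref{corollary: wild degree}.

\section{Deformation-Theoretic and Cohomological Results}
\label{section: preliminaries}

Whenever an automorphism $g$ acts on a ring or a module, we write $\delta=g-1$.

\subsection{Deformation Rings}
\label{subsection: deformation}
Let $X$ be a variety of dimension $d$ with $H^0(X,T_X)=0$. Its deformations over Artinian local $W$-algebras with residue field $k$ have no nontrivial automorphisms. Hence there is a universal formal deformation $\fX\to\Spf S$, see \cite{Sch68}. By universality, $\Aut(X)$ acts compatibly on $\fX$ and on the $W$-algebra $S$. The completed local ring of $\fX$ at a closed point is isomorphic to $S[[x_1,\dots,x_d]]$, and the stabilizer of the point acts on it.

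Let $V=\fn/\fn^2$ and $\pi\in V$ be as in the introduction. The space $V/k\pi$ is dual to $H^1(X,T_X)$. Let $B$ be a local Artinian $W$-algebra with residue field $k$ whose maximal ideal $J$ has square zero. Then local $W$-algebra homomorphisms $S\to B$ correspond to $k$-linear maps $V\to J$ sending $\pi$ to $p$. For $B=W_2$ this gives an equivariant bijection
\begin{equation}
\label{equation: liftings}
\{\text{liftings of $X$ to $W_2$}\}/{\cong}\ \longleftrightarrow\ \{\lambda\in V^\vee\mid\lambda(\pi)=1\}.
\end{equation}
It respects the action of $H^1(X,T_X)$ by translation on the two sides.

\begin{theorem}[{\cite[Theorem A]{BT24}; see also \cite[Corollary B]{Zou26}}]
\label{theorem: BTT}
A Mazur--Ogus variety with trivial canonical bundle has unobstructed deformations over $W$. In particular, it lifts to $W_2$.
\end{theorem}

\subsection{Crystalline Cohomology}
\label{subsection: crystalline}
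Let $X$ be Mazur--Ogus of dimension $d$, and either irreducible symplectic or Calabi--Yau. Put $q=2$ in the first case and $q=d$ in the second. In both cases $H^0(X,T_X)=0$, the space $H^0(X,\Omega_X^q)$ is spanned by one form $\omega$, and contraction with $\omega$ is an isomorphism $T_X\cong\Omega_X^{q-1}$.

We write $H=H^q_{\crys}(X/W)$ and $H_{\dR}=H^q_{\dR}(X/k)=H/pH$. The Frobenius $\varphi$ of $H$ is semilinear for the Frobenius $\sigma$ of $W$. The space $H_{\dR}$ carries the Hodge filtration $F^\bullet$ and the increasing conjugate filtration $C_\bullet$. The conjugate spectral sequence degenerates for dimension reasons, so
\[
C_i/C_{i-1}=H^{q-i}(X,\sH^i(\Omega_X^\bullet))\cong H^{q-i}(X',\Omega^i_{X'}).
\]
Here $X'$ is the Frobenius twist of $X$, and the last map is the Cartier isomorphism. Let $\omega'$ be the pullback of $\omega$ to $X'$. The basis $\omega'$ of $C_q/C_{q-1}$ defines a surjective linear form
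\[
\varepsilon\colon H_{\dR}\longrightarrow k,\qquad \ker\varepsilon=C_{q-1}.
\]
We also write $\varepsilon$ for its composition with $H\to H_{\dR}$.

\begin{theorem}[{Mazur, Ogus; \cite[Theorem 8.26 and \S 8]{BO78}}]
\label{theorem: Mazur}
Put $N^i=\{x\in H\mid\varphi(x)\in p^iH\}$. The images of $N^i$ and of $p^{-i}\varphi(N^i)$ in $H_{\dR}$ are $F^i$ and $C_i$ respectively. Moreover $p^qH\subset\varphi(H)$, and the Newton polygon of $H$ lies on or above the Hodge polygon, with the same endpoints.
\end{theorem}

Let $M\subset H$ be the saturated submodule such that $M_\BQ$ is the part of $H_\BQ$ with slopes $>q-1$. We say that $X$ has \emph{finite height} $h$ if $M$ has rank $h>0$. By the symmetry of slopes, $h$ is the height of the Artin--Mazur formal group in degree $q$. In the symplectic case, we call $X$ \emph{superspecial} if $F^1=C_1$. For K3 surfaces this is the notion of \cite{Ogu79}.

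\begin{lemma}
\label{lemma: simple}
If $X$ has finite height $h$, then the endomorphism ring of the isocrystal $M_\BQ$ is a central division algebra over $\BQ_p$ of dimension $h^2$.
\end{lemma}
\begin{proof}
Compare the Newton and Hodge polygons at their right ends. This shows that the sum of $\mu-(q-1)$ over the slopes $\mu$ of $M$, counted with multiplicity, is at most $h^0(X,\Omega_X^q)=1$. Each simple summand of $M_\BQ$ contributes a positive integer to the sum. So $M_\BQ$ is simple, and the claim follows from the Dieudonn\'e--Manin classification.
\end{proof}

\subsection{Orbits of $p$-Groups}

\begin{lemma}
\label{lemma: orbit}
Let a finite $p$-group $P$ act on a projective variety $X$.
\begin{enumerate}
\item If $X$ is irreducible symplectic of dimension $2n$, then $P$ has an orbit of length at most $n+1$ on $X(k)$.
\item If $X$ is Calabi--Yau, and its dimension is even or it is not ordinary, then $P$ has an orbit of length at most $2$ on $X(k)$.
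\end{enumerate}
\end{lemma}
\begin{proof}
If a $p$-group $\Gamma$ acts freely on a quasi-projective $k$-scheme $U$, then $|\Gamma|$ divides the compactly supported \'etale Euler characteristic $\chi_c(U,\BF_p)$, by Crew \cite[Theorem 1.5]{Cre84}. For a subgroup $P'\le P$, apply this to the action of $N_P(P')/P'$ on the locus of points with stabilizer exactly $P'$. It follows that $[P:P']$ divides the Euler characteristic of the locus of points with stabilizer conjugate to $P'$. Summing over conjugacy classes, we see that the shortest orbit length divides $\chi(X,\BF_p)$.

By the Artin--Schreier sequence, $H^i(X,\BF_p)\otimes k$ is the part of $H^i(X,\sO_X)$ on which Frobenius is bijective. So $1\le\chi(X,\BF_p)\le n+1$ in case (1), and $\chi(X,\BF_p)\in\{1,2\}$ in case (2).
\end{proof}

\section{The Lifting Depth}
\label{section: depth}

An automorphism of lifting depth $j$ need not lift to $W_2$. It does lift to a larger base ring, provided that we let it act on that ring. For $1\le j\le p$, put
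\[
B_j=W[t_1,\dots,t_{j-1}]/(p,t_1,\dots,t_{j-1})^2,\qquad t_j\coloneqq p.
\]
The maximal ideal $J$ of $B_j$ has square zero, and $t_1,\dots,t_j$ is a $k$-basis of $J$. Let $\gamma$ be the $W$-algebra automorphism of $B_j$ given by $\gamma(t_i)=t_i+t_{i+1}$ for $i<j$. Since $j\le p$, we have $\gamma^p=1$.

\subsection{A Local Bound}

\begin{proposition}
\label{proposition: local}
Let $g$ be an automorphism of the ring $R=B_j[[x_1,\dots,x_d]]$ that restricts to $\gamma$ on $B_j$. Suppose that $g^p=1$ and that $g$ acts nontrivially on $\overline R=R/JR=k[[x_1,\dots,x_d]]$. Then $p\le 2d+j$.
\end{proposition}
\begin{proof}
We write $\overline f$ for the image of $f\in R$ in $\overline R$. The action of $g$ on the cotangent space of $\overline R$ is unipotent. After a linear change of coordinates we may assume that
\[
\overline{\delta x_i}\in (x_{i+1},\dots,x_d)+(x_1,\dots,x_d)^2 .
\]
Give $x_i$ the weight $w_i=d+i-1$. For a series in $\overline R$, let $w$ denote the least weight of a monomial occurring in it, with $w(0)=\infty$. Monomials of degree at least two have weight at least $2d>w_i$. Hence
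\[
b\coloneqq\min_i\bigl(w(\overline{\delta x_i})-w_i\bigr)
\]
is at least $1$. It is finite because $g$ is nontrivial on $\overline R$.

Now give $t_i$ the weight $\tau_i=2d-1+ib$ for $1\le i\le j$. In particular $p$ has weight $\tau_j$. Let $R_a\subset R$ be the closure of the $W$-span of the monomials in $x_1,\dots,x_d,t_1,\dots,t_j$ of weight at least $a$. The $R_a$ are ideals, and $R_aR_{a'}\subset R_{a+a'}$. We need two properties of this filtration.

The first is that
\begin{equation}
\label{equation: shift}
\delta(R_a)\subset R_{a+b}\quad\text{for all }a.
\end{equation}
Indeed, $\delta t_i\in R_{\tau_i+b}$ by construction. We also have $\delta x_i\in R_{w_i+b}+JR$, and $JR\subset R_{\tau_1}\subset R_{w_i+b}$. The map $\delta$ is continuous and $W$-linear, and satisfies $\delta(uv)=u\,\delta v+v\,\delta u+\delta u\,\delta v$. This proves \eqref{equation: shift}.

The second is that
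\begin{equation}
\label{equation: weight of pf}
pf\notin R_{\tau_j+w(\overline f)+1}\quad\text{whenever }\overline f\ne0.
\end{equation}
To see this, let $x^I$ be a monomial of weight $w(\overline f)$ that occurs in $\overline f$. Its coefficient in $pf$ is a nonzero element of $B_j$. On the other hand, a nonzero monomial in $t_1,\dots,t_j$ has weight at most $\tau_j$. So $x^I$ has coefficient zero in every element of $R_{\tau_j+w(\overline f)+1}$.

Choose $i$ with $w(\overline{\delta x_i})=w_i+b$. Expanding $(1+\delta)^p=1$ gives
\[
\delta^px_i=-pf,\qquad f=\delta x_i+\sum_{l=2}^{p-1}\frac1p\binom pl\delta^lx_i.
\]
By \eqref{equation: shift} we have $w(\overline f)=w_i+b$ and $\delta^px_i\in R_{w_i+pb}$. Then \eqref{equation: weight of pf} yields $w_i+pb\le\tau_j+w_i+b$, that is,
\[
(p-j-1)\,b\le 2d-1.
\]
Since $b\ge1$, we conclude that $p\le 2d+j$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: depth}}
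Put $j=j(g)$. The operator $\delta$ satisfies $\delta^p=0$ on $V$, and $\pi\neq0$. Therefore
\[
j\le p\quad\text{and}\quad j\le\dim V=1+h^1(X,T_X).
\]
It remains to show that $p\le 2d+j$.

Choose $\lambda\in V^\vee$ with $\lambda(\pi)=1$ and $\lambda(\delta^jV)=0$. Define
\[
\rho\colon V\longrightarrow J,\qquad \rho(v)=\sum_{i=1}^j\lambda(\delta^{j-i}v)\,t_i.
\]
Since $\delta\pi=0$, we have $\rho(\pi)=t_j=p$. Since $\lambda\circ\delta^j=0$, we have $\rho\circ\delta=(\gamma-1)\circ\rho$. By \S\ref{subsection: deformation}, the map $\rho$ defines a $W$-algebra homomorphism $S\to B_j$ that intertwines $g$ and $\gamma$.

The automorphism $g$ acts on the completed local ring $S[[x_1,\dots,x_d]]$ of $\fX$ at a fixed point. So $g\otimes\gamma$ acts on
\[
S[[x_1,\dots,x_d]]\otimes_SB_j=B_j[[x_1,\dots,x_d]],
\]
and its $p$-th power is the identity. Modulo $J$ this is the action of $g$ on a completed local ring of $X$, which is nontrivial because $X$ is integral. Proposition \ref{proposition: local} gives $p\le 2d+j$. \qed

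\begin{example}
The quintic del Pezzo surface in characteristic $5$ lifts to $W$ and has $h^0(T_X)=h^1(T_X)=0$. Its automorphism group is the symmetric group $S_5$. An element of order $5$ fixes a point, because $\chi(\sO_X)=1$. So equality can hold in Theorem \ref{theorem: depth}.
\end{example}

\section{Varieties with Trivial Canonical Bundle}
\label{section: K trivial}

In this section $X$, $d$ and $q$ are as in \S\ref{subsection: crystalline}, and $g$ is an automorphism of $X$ of order $p>2d+1$. Note that $p>q$, and that $X$ lifts to $W_2$ by Theorem \ref{theorem: BTT}. Since $k^\times$ has no element of order $p$, the automorphism $g$ fixes $\omega$ and $\varepsilon$.

\subsection{Liftings and the Conjugate Filtration}
We first identify the space $V^\vee$ with a quotient of de Rham cohomology. This is a consequence of the construction of Deligne--Illusie.

\begin{lemma}
\label{lemma: DI}
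There is a $g$-equivariant, Frobenius-semilinear bijection
\[
s\colon V^\vee\longrightarrow H_{\dR}/C_{q-2}
\]
such that $\varepsilon(s(\lambda))=\lambda(\pi)^p$.
\end{lemma}
\begin{proof}
Let $F\colon X\to X'$ be the relative Frobenius. A lifting $\widetilde X$ of $X$ to $W_2$ gives a lifting $\widetilde X'$ of $X'$ by base change along $\sigma$. By \cite[Th\'eor\`eme 2.1]{DI87}, it determines morphisms
\[
\psi^i\colon\Omega^i_{X'}[-i]\longrightarrow F_*\Omega_X^\bullet\qquad(i<p)
\]
in the derived category. They induce the inverse Cartier isomorphism $\mathrm C^{-1}$ on $\sH^i$ and are compatible with isomorphisms of liftings. Put $s(\widetilde X)=\psi^q(\omega')\in H_{\dR}$. Then $\varepsilon(s(\widetilde X))=1$, and $s$ commutes with $g$.

We compute how $s$ depends on $\widetilde X$. Choose an affine open cover $(U_a)$ and liftings $F_a\colon\widetilde U_a\to\widetilde U'_a$ of $F$. The morphism $\psi^1$ is given by the \v Cech cocycle $(f_a,h_{ab})$, where
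\[
f_a=p^{-1}F_a^*\colon\Omega^1_{X'}\to F_*\Omega^1_X
\]
and $h_{ab}\colon\Omega^1_{X'}\to F_*\sO_X$ corresponds to the derivation $p^{-1}(F_b^*-F_a^*)$. The morphism $\psi^q$ is the $q$-th cup power of $\psi^1$, composed with the antisymmetrization $\Omega^q_{X'}\to(\Omega^1_{X'})^{\otimes q}$.

Reglue $\widetilde X$ by a cocycle $(\kappa_{ab})$ representing $\kappa\in H^1(X,T_X)$, and let $\kappa'_{ab}$ be its pullback to $X'$. The maps $f_a$ do not change. Regluing the source of $F_a$ does not change $h_{ab}$, because derivations kill $p$-th powers. Regluing the target changes $h_{ab}$ by $\pm\kappa'_{ab}\colon\Omega^1_{X'}\to\sO_{X'}\subset F_*\sO_X$.

Consequently, the component of $\psi^q(\omega')$ in \v Cech degree $0$ does not change. The component in \v Cech degree $1$ is linear in $h_{ab}$. As each $f_a$ induces $\mathrm C^{-1}$, this component changes by closed $(q-1)$-forms whose classes are $\pm\mathrm C^{-1}(\iota_{\kappa'_{ab}}\omega')$. Therefore $s(\widetilde X+\kappa)-s(\widetilde X)$ lies in $C_{q-1}$, and its image in $C_{q-1}/C_{q-2}\cong H^1(X',\Omega_{X'}^{q-1})$ is $\pm\iota_{\kappa'}\omega'$, with a sign independent of $\kappa$.

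The map $\kappa\mapsto\iota_{\kappa'}\omega'$ is a semilinear bijection. In view of \eqref{equation: liftings}, the map $s$ is thus a semilinear affine bijection from the hyperplane $\lambda(\pi)=1$ in $V^\vee$ to the hyperplane $\varepsilon=1$ in $H_{\dR}/C_{q-2}$. It extends uniquely to the required map.
\end{proof}

\begin{proposition}
\label{proposition: epsilon}
Suppose that $g$ fixes a point.
\begin{enumerate}
\item If $x\in H_{\dR}$ and $\varepsilon(x)\ne0$, then $\delta^{p-2d-1}x\ne0$.
\item The form $\varepsilon$ vanishes on the invariant submodule $H^g\subset H$. In particular, $g$ acts nontrivially on $H$.
\item If $X$ has finite height $h$, then $p-1$ divides $h$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $\delta^ix=0$. By Lemma \ref{lemma: DI}, there is $\lambda\in V^\vee$ with $\lambda(\pi)\ne0$ that vanishes on $\delta^iV$. Thus $\pi\notin\delta^iV$. Theorem \ref{theorem: depth} gives $i\ge j(g)\ge p-2d$.

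(2) This follows from (1), since $p-2d-1\ge1$ and $\varepsilon\colon H\to k$ is surjective.

(3) We claim that $\varepsilon(M)\ne0$. Otherwise $M$ maps into $C_{q-1}$, and Theorem \ref{theorem: Mazur} gives
\[
M\subset p^{1-q}\varphi(N^{q-1})+pH\subset p^{1-q}\varphi(H).
\]
Then $p^{q-1}\varphi^{-1}$ maps $M$ into $H\cap M_\BQ=M$. This forces the slopes of $M$ to be at most $q-1$, contrary to the definition of $M$.

By the claim and (2), the automorphism $g$ acts nontrivially on $M$. So the division algebra of Lemma \ref{lemma: simple} contains the field $\BQ_p(\zeta_p)$. The degree $p-1$ of this subfield divides $h$.
\end{proof}

\subsection{Proofs of Theorems \ref{theorem: symplectic} and \ref{theorem: CY}}

\begin{proof}[Proof of Theorem \ref{theorem: symplectic}]
Let $g$ have order $p>4n+1$. It fixes a point by Lemma \ref{lemma: orbit}, so Proposition \ref{proposition: epsilon} applies with $d=2n$ and $q=2$. This proves (3).

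Let $\Phi_p$ be the $p$-th cyclotomic polynomial. The ring $A=W[T]/(\Phi_p)$ is a discrete valuation ring with uniformizer $T-1$ and residue field $k$. The quotient $Q=H/H^g$ is torsion-free and is killed by $\Phi_p(g)$. So it is a free $A$-module, with $T$ acting as $g$. Let $r$ be its rank. By Proposition \ref{proposition: epsilon}(2), the form $\varepsilon$ factors through $Q$, and $r\ge1$.

The tensor product of the $g$-translates of an ample line bundle has a nonzero class $L\in H^g$. Hence
\[
r(p-1)\le b_2(X)-1.
\]
This proves (1). To prove (2), it suffices to show that $X$ is superspecial when $r=1$.

Assume that $Q=Ae$. Extend $\sigma$ to $A$ by $\sigma(T)=T$. Since $\varphi$ commutes with $g$, it acts on $Q$ by $\varphi(ae)=\sigma(a)\,c\,e$ for some $c\in A$. So $Q$ has a single slope, equal to the $p$-adic valuation of $c$.

We show that this slope is $1$. By the hard Lefschetz theorem for crystalline cohomology (\cite{KM74}, extended to arbitrary $k$ by specialization), the pairing
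\[
\langle x,y\rangle=\int_X x\cdot y\cdot L^{2n-2}
\]
is nondegenerate on $H_\BQ$. It is $g$-invariant and satisfies $\langle\varphi x,\varphi y\rangle=p^2\sigma\langle x,y\rangle$. The decomposition $H_\BQ=H^g_\BQ\oplus\delta H_\BQ$ is orthogonal, so the pairing is nondegenerate on $\delta H_\BQ\cong Q_\BQ$. The slopes of $Q$ are therefore symmetric about $1$. Hence $c=pu$ with $u\in A^\times$.

As $\varepsilon$ is $g$-invariant and nonzero, its kernel on $Q$ is $(T-1)Q$. Take $x\in N^1$, with image $ae\in Q$. By Theorem \ref{theorem: Mazur}, the element $p^{-1}\varphi(x)$ maps into $C_1=\ker\varepsilon$. Its image in $Q$ is $\sigma(a)ue$, so $a$ is not a unit. Thus $\varepsilon(x)=0$. Since $N^1$ maps onto $F^1$, we obtain $F^1\subset C_1$. Both are hyperplanes in $H_{\dR}$, so they are equal and $X$ is superspecial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: CY}]
The automorphism $g$ fixes a point, by hypothesis or by Lemma \ref{lemma: orbit}. Part (1) follows from Theorems \ref{theorem: BTT} and \ref{theorem: depth}, since $T_X\cong\Omega_X^{d-1}$. Parts (2) and (3) follow from Proposition \ref{proposition: epsilon}.
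\end{proof}

\subsection{K3 Surfaces and Their Hilbert Squares}
\label{subsection: K3}
For a K3 surface we have $4n+1=5$ and $b_2=22$. Suppose that it has an automorphism of order $p$. Theorem \ref{theorem: symplectic} gives $p\le11$, unless the surface is superspecial and $p\in\{13,17,19\}$. These three surfaces are excluded by the embedding of their symplectic groups into the Conway group \cite[Theorem 4.1]{OS24}. For surfaces of finite height, we also recover that $p=7$ forces $h=6$ and that $p=11$ forces $h=10$.

\begin{corollary}
Let $X$ be a Mazur--Ogus irreducible symplectic fourfold with $b_2(X)=23$ that is not superspecial. If $p>11$, then every finite subgroup of $\Aut(X)$ has order prime to $p$. This fails for $p=11$.
\end{corollary}
\begin{proof}
The first assertion is Theorem \ref{theorem: symplectic}(2), since $4n+1=9$ and $(b_2+1)/2=12$.

In characteristic $11$, the elliptic K3 surface
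\[
Y\colon\ y^2=x^3+ax^2+t^{11}-t
\]
has the automorphism $t\mapsto t+1$, see \cite{DK09b}. For a suitable $a$ its Picard number is $2$ by \cite{Sch13}, so it is not superspecial. The Hilbert square $X=Y^{[2]}$ is the quotient of the blow-up of $Y\times Y$ along the diagonal by an involution. Since $p$ is odd, the Hodge, de Rham and crystalline cohomology groups of $X$ are the invariants in those of the blow-up. So $X$ is Mazur--Ogus and irreducible symplectic. Moreover $H^2_{\dR}(X/k)$ is the direct sum of $H^2_{\dR}(Y/k)$ and the line spanned by the exceptional class, compatibly with both filtrations. Thus $b_2(X)=23$ and $X$ is not superspecial. It inherits an automorphism of order $11$.
\end{proof}

\begin{remark}
We do not decide whether the superspecial exception in Theorem \ref{theorem: symplectic}(2) is necessary for $n\ge2$. Nor do we claim that the threshold $4n+1$ is optimal for $n\ge 2$. Our method gives no bound for free actions on ordinary Calabi--Yau varieties of odd dimension.
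\end{remark}

\section{Bounding the Wild Degree}
\label{section: wild degree}

\subsection{Finite $p$-Groups Acting on a Polydisc}
In characteristic $p$, the ring $k[[x]]$ already has arbitrarily large finite $p$-groups of automorphisms. Over $W$ the situation is different. The group in the next proposition is not assumed to fix a point of the generic fibre, or to act faithfully modulo $p$.

\begin{proposition}
\label{proposition: polydisc}
Let $N\ge 1$, and let $P$ be a finite $p$-group of $W$-algebra automorphisms of $R=W[[x_1,\dots,x_N]]$. Then $|P|\le(3N+3)^{2N}$.
\end{proposition}

The idea is to view the orbit of a generic point as a set of $|P|$ points in $N$-space. Many points that are close to each other have a highly divisible discriminant. On the other hand, the discriminant is controlled by $\Tr(1)=|P|$.

We set up the proof as follows. Write $m=|P|=p^\nu$, and assume that $\nu\ge1$. Let $\fm$ be the maximal ideal of $R$. The $p$-group $P$ acts on $\fm/(\fm^2+pR)$ by unipotent triangular matrices in a suitable basis. So we may choose the coordinates such that
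\[
gx_i-x_i\in(x_{i+1},\dots,x_N,p)+\fm^2\quad\text{for all }g\in P.
\]
Let $w$ be the Gauss valuation with $w(x_i)=N+i-1$ and $w(p)=2N$, that is,
\[
w\Bigl(\sum_Ia_Ix^I\Bigr)=\min_I\bigl(2N\,v_p(a_I)+w(x^I)\bigr).
\]
It extends to a discrete valuation of the fraction field $K$ of $R$, with value group $\BZ$. Let $\sO$ be its valuation ring and $\varpi$ a uniformizer. We have $w(gx_i-x_i)>w(x_i)$ for all $g$ and $i$. Hence $w(gf-f)>w(f)$ for all nonzero $f\in R$, and $w$ is $P$-invariant.

Let $E$ be the ring of all functions $P\to\sO$. It is a free $\sO$-module of rank $m$. For $f\in K^\times$, define $c_f\in E^\times$ by $c_f(g)=g(f)/f$. Put
\[
u_i=c_{x_i}-1\in\varpi E,\qquad \Lambda=\sO[u_1,\dots,u_N]\subset E.
\]

\begin{lemma}
\label{lemma: cf}
We have $c_f\in\Lambda$ for every $f\in K^\times$.
\end{lemma}
\begin{proof}
First let $f=\sum a_Ix^I$ be a nonzero element of $R$. Then
\[
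c_f=\sum_I\frac{a_Ix^I}{f}\prod_i(1+u_i)^{I_i}.
\]
The coefficients $a_Ix^I/f$ lie in $\sO$, and the series converges $\varpi$-adically in $E$. Every $\sO$-submodule of $E$ is closed, so $c_f\in\Lambda$. Since $E$ is integral over $\Lambda$ and $c_f$ is a unit of $E$, it is a unit of $\Lambda$. The general case follows from $c_{f/f'}=c_f\,c_{f'}^{-1}$.
\end{proof}

\begin{lemma}
\label{lemma: length}
The $\sO$-module $E/\Lambda$ has length at most $mN\nu$.
\end{lemma}
\begin{proof}
The extension $K/K^P$ is Galois of degree $m$, and $w$ is the only extension of its restriction to $K^P$. So $m$ is the product of the ramification index and the residue degree. Multiplying lifts of a basis of the residue field extension by powers of $\varpi$, we obtain a basis $f_1,\dots,f_m$ of $K$ over $K^P$ such that
\begin{equation}
\label{equation: orthogonal}
w\Bigl(\sum_ia_if_i\Bigr)=\min_iw(a_if_i)\quad\text{for all }a_i\in K^P.
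\end{equation}
Let $f_i^*=\sum_lb_{il}f_l$ be the dual basis for the trace form. The coefficient of $f_i$ in $1/f_i^*$ is $\Tr(f_i^*/f_i^*)=m$. By \eqref{equation: orthogonal}, this gives $w(1/f_i^*)\le w(mf_i)$. Applying \eqref{equation: orthogonal} once more, we find
\begin{equation}
\label{equation: inverse entries}
w(b_{il}f_if_l)\ge w(f_i)+w(f_i^*)\ge-w(m)=-2N\nu.
\end{equation}

Let $Z$ be the $m\times m$ matrix with columns $c_{f_1},\dots,c_{f_m}$. The matrix $Z^{t}Z$ has entries $\Tr(f_if_l)/(f_if_l)$, and its inverse has entries $b_{il}f_if_l$. By \eqref{equation: inverse entries}, we get $2w(\det Z)\le 2mN\nu$. The columns of $Z$ lie in $\Lambda$ by Lemma \ref{lemma: cf}. So the length of $E/\Lambda$ is at most $w(\det Z)\le mN\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: polydisc}]
By Lemma \ref{lemma: length}, the module $\Lambda$ is free of rank $m$. It is spanned by the monomials $u^I$. By Nakayama's lemma, there is a set $\Sigma$ of $m$ multi-indices such that $(u^I)_{I\in\Sigma}$ is a basis. Since $u^I\in\varpi^{|I|}E$, we have
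\[
\sum_{I\in\Sigma}|I|\le\operatorname{length}(E/\Lambda)\le mN\nu.
\]
For $0<z<1$, the inequality of arithmetic and geometric means now gives
\[
m\,z^{N\nu}\le\sum_{I\in\Sigma}z^{|I|}\le(1-z)^{-N}.
\]
Take $z=\nu/(\nu+1)$ and put $y=m^{1/N}$. We obtain
\[
y\le(1+1/\nu)^\nu(\nu+1)\le 2.72\,(\nu+1).
\]
Finally $\nu\le N\log_2y\le 1.1\,N\sqrt y$, and $1\le\sqrt y$. Therefore $\sqrt y\le 2.72\,(1.1\,N+1)\le3N+3$, which is the claim.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{theorem: wild degree}]
By hypothesis, $S$ is a power series ring over $W$ in $h^1(X,T_X)$ variables. So the completed local ring of $\fX$ at a fixed point is a power series ring over $W$ in $N$ variables. The group acts on it by $W$-algebra automorphisms. The action is faithful, because it is already faithful on the completed local ring of $X$. Now apply Proposition \ref{proposition: polydisc}.
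\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary: wild degree}]
Let $P$ be a Sylow $p$-subgroup of $G$. By Lemma \ref{lemma: orbit}, it has a subgroup that fixes a point, of index at most $n+1$ in case (1) and at most $2$ in case (2). Theorem \ref{theorem: wild degree} applies to this subgroup by Theorem \ref{theorem: BTT}. We have $h^1(X,T_X)=h^1(X,\Omega^1_X)=b_2(X)-2$ in case (1), and $h^1(X,T_X)=h^1(X,\Omega_X^{d-1})$ in case (2). This proves the two displayed bounds.

Suppose now that $X$ is irreducible symplectic and $p>4n+1$. By Lemma \ref{lemma: orbit} and Proposition \ref{proposition: epsilon}(2), every element of order $p$ in $P$ acts nontrivially on $H_\BQ$. So $P$ acts faithfully on the quotient of $H_\BQ$ by the line spanned by an invariant ample class. This quotient has dimension $b_2(X)-1$. Its character takes values in $\BQ(\zeta_{p^\infty})\cap W[1/p]=\BQ$. By Schur's extension of Minkowski's theorem \cite[\S 2]{Ser07}, a $p$-group with a faithful rational-valued character of degree $D$ has order at most $p^a$, where $a=\sum_{i\ge0}\lfloor D/(p^i(p-1))\rfloor$. This gives the remaining bound.
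\end{proof}

\end{document}
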